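\documentclass[11pt]{amsart}
\usepackage{fullpage,cite,hyperref}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}

\begin{document}
\title{The Gromov--Guth--Whitney embedding theorem without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Summary}

We give a short proof of the theorem of Manin and Weinberger \cite{MW} which
comes within a factor of $V^\epsi$ of Gromov's conjectured linear bound for
nullcobordisms \cite{GrQHT}:
\begin{thmA} \label{thm:cob}
  For each $n \geq 1$ there is a function $\ph$, with $\ph(V)=o(V^{1+\epsi})$ for
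  all $\epsi>0$, such that if a closed smooth $n$-manifold of complexity $V$
  bounds, then it bounds a manifold of complexity at most $\ph(V)$.  The same is
  true in the oriented category.
\end{thmA}
Here \emph{complexity} is the infimal volume of a metric of \emph{bounded
geometry}, meaning sectional curvatures in $[-1,1]$ and injectivity radius at
least $1$.  A boundary is required to have a product collar of width $1$, which
is prolonged to infinity when measuring the injectivity radius.

Call an embedding in $\RR^N$ \emph{$r$-thick} if the normal exponential map
embeds the bundle of normal vectors of length $\leq r$.  As in \cite{MW}, Theorem
\ref{thm:cob} comes from making two parts of Thom's argument quantitative.  The
first is Whitney's embedding theorem, which is the subject of \cite{MW}.
\begin{thmA} \label{thm:emb}
  Let $M$ be a closed $n$-manifold of bounded geometry and volume at most $V$,
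  where $V \geq 3$.  If $N \geq 2n+1$, then $M$ has a smooth $1$-thick embedding
  in a ball in $\RR^N$ of radius
  $$R=C(n,N)V^{\frac{1}{N-n}}(\log V)^{\frac{1}{N-2n}}.$$
  Moreover, the embedding stretches every tangent vector by a factor between
  $K_0(n,N)R$ and $K_1(n,N)R$, where $K_0>0$.
\end{thmA}
In \cite{MW} the logarithm has exponent $2n+2$; that statement follows from this
one by a dilation.  The second part is the Pontryagin--Thom construction.
\begin{thmA}[Chambers--Dotterrer--Manin--Weinberger \cite{CDMW}] \label{thm:fill}
  Let $N \geq 2n+2$ and $R \geq 1$.  If a closed (oriented) nullcobordant
  $n$-manifold has a $1$-thick embedding in a ball of radius $R$ in $\RR^N$, then
  it has an (oriented) filling of complexity at most $C(n,N)R^{N+1}$.
\end{thmA}
Given a nullcobordant manifold of complexity $V$, choose a metric of bounded
geometry and volume at most $V+3$.  For each $N \geq 2n+2$, the two theorems
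produce a filling of complexity at most
$$C(n,N)(V+3)^{1+\frac{n+1}{N-n}}\bigl(\log(V+3)\bigr)^{\frac{N+1}{N-2n}}.$$
Taking $\ph(V)$ to be the infimum over $N$ of these bounds, plus $1$, proves
Theorem \ref{thm:cob}.

The original proof of Theorem \ref{thm:emb} triangulates $M$ using \cite{BDG},
reworks the PL embedding theorem of Gromov and Guth \cite{GrGu} so as to control
links, and smooths the result by an induction over charts, with a compactness
argument at each stage.  We avoid all three steps by staying in the smooth
category.  Our embedding is a sum of three linear combinations of bump functions,
with randomly chosen coefficients:
\begin{enumerate}
\item The first is an immersion of $M$ in a ball of bounded size.
\item The second spreads the image out, so that after rescaling only
  $O(\log V)$ sheets pass through any unit cube.
\item The third, at the new unit scale, pushes these sheets apart.
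\end{enumerate}
Step (2) is a union bound.  Steps (1) and (3) are the usual dimension counts
$2n-1<N$ and $2n<N$, made uniform by the Lov\'asz local lemma.  Besides that
lemma we use only the volume and Hessian comparison theorems, and we need no
bounds on derivatives of the curvature.

Sections \ref{S:bump} and \ref{S:emb} contain this argument, and replace the
whole proof in \cite{MW}.  Theorem \ref{thm:fill} is imported there from the body
of \cite{CDMW}.  We prove it directly in Section \ref{S:fill}, so that Theorem
\ref{thm:cob} rests on classical results alone.

\subsection*{Earlier work}
The plan of first reducing the congestion to $O(\log V)$ and then perturbing at a
smaller scale belongs to Gromov and Guth \cite{GrGu}.  The closest work to our
steps (2) and (3) is that of Nenadov and Schillewaert \cite{NS}, who carry out
this plan for graphs using the local lemma; their power of the logarithm is ours
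for $n=1$.  The local lemma is also used to perturb simplicial complexes in
\cite{BDL}, and together with bump functions in Tao's work on the Heisenberg
group \cite{Tao}.  Using cut-off distance functions as coordinates goes back to
Gromov \cite[Ch.~8]{GrMS}.  For thick \emph{isometric} embeddings, see Petrunin
\cite{Pet}.  Our contribution is to run the argument on smooth maps, where a
single lemma supplies both the immersion and the separation.

In Section \ref{S:fill}, the idea of rounding real cochains is from \cite{CDMW},
and that of obtaining them from differential forms is from \cite{Plato}.
Rounding to a lattice in order to have finitely many local models appears in
\cite{MWPL}.

\subsection*{Does the logarithm matter?}
Not for Theorem \ref{thm:cob}, whose proof can even skip step (2).  The trivial
bound of $O(V)$ sheets then gives radius $C(n,N)V^{1/(N-2n)}$, and hence fillings
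of complexity $C(n,N)V^{(N+1)/(N-2n)}$.  For graphs, the logarithm can be removed
altogether; see the appendix by Guth and Portnoy to \cite{BH}.  We do not attempt
this for manifolds, and our argument does not settle the linearity conjecture.

\section{Random sums of bump functions} \label{S:bump}

From now on a \emph{constant} is a positive number depending only on $n$ and $N$.
We write $a \lesssim b$ if $a \leq Cb$ for a constant $C$, and $a \sim b$ if also
$b \lesssim a$.  In this section $M$ is any closed $n$-manifold of bounded
geometry.

An \emph{$\eta$-net} is a maximal set of points at mutual distances $\geq \eta$.
By volume comparison, for $\eta \leq 1$ an $\eta$-net in $M$ has
$\lesssim \eta^{-n}$ points in any ball of radius $\lesssim 1$, and
$\lesssim \eta^{-n}\vol M$ points in all.  We also use Taylor's formula: if
$h:M \to \RR^N$ is smooth and $v$ is the initial unit vector of a geodesic of
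length $d$ from $x$ to $y$, then
\begin{equation} \label{taylor}
  \lvert h(y)-h(x)-d \cdot Dh(v) \rvert \leq \tfrac12 d^2\sup\lvert\nabla^2h\rvert.
\end{equation}

Fix once and for all a smooth $\psi:[0,\infty) \to [0,1]$ which is $1$ on
$[0,0.2]$, has slope $-2$ on $[0.4,0.6]$, and is $0$ on $[0.8,\infty)$.  Let $P$
be a $0.1$-net in $M$.  Given vectors $\xi=(\xi_p)_{p \in P}$ in the unit ball of
$\RR^N$, set
$$u_\xi(x)=\sum_{p \in P} \psi(d(p,x))\,\xi_p.$$
Only the $\xi_p$ with $d(p,x)<1$ affect $u_\xi$ near $x$.  Hessian comparison
shows that on the punctured unit ball about $p$, the smooth function
$d_p=d(p,\cdot)$ satisfies $0 \leq \nabla^2d_p \leq \coth d_p$.  So there is a
constant $A \geq 1$ such that every unit ball contains at most $A$ points of $P$
and, for all $\xi$,
\begin{equation} \label{C2}
  \lvert u_\xi \rvert,\ \lvert Du_\xi \rvert,\ \lvert\nabla^2u_\xi\rvert \leq A.
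\end{equation}

By a \emph{test} we mean a function of $\xi$ of one of the three forms
$$b+u_\xi(x), \qquad b+u_\xi(x)-u_\xi(y)\ \text{ with }d(x,y) \geq 1, \qquad
Du_\xi(v)\ \text{ with }\lvert v \rvert=1,$$
where $b \in \RR^N$, $x,y \in M$ and $v \in TM$ are fixed.  A test involves at
most $2A$ of the variables $\xi_p$.  We choose these variables independently and
uniformly from the unit ball.
\begin{lem} \label{lem:small}
  Every test $\ell$ satisfies $\Pr(\lvert\ell(\xi)\rvert<t) \leq t^N$ for all
  $t>0$.
\end{lem}
\begin{proof}
  We have $\ell(\xi)=b+\sum w_p\xi_p$ with real coefficients $w_p$.  It is enough
  to find $p$ with $\lvert w_p \rvert \geq 1$, since then, with the other
  variables fixed, the event confines $\xi_p$ to a ball of radius $t$.  For the
  first two forms, take $p$ within $0.1$ of $x$.

  For the third, let $\gamma$ be the geodesic with initial vector $v$, and take
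  $p$ within $0.1$ of $\gamma(0.5)$.  The function $h(s)=d(p,\gamma(s))$ is
  convex on $[0,0.5]$, with $0.4 \leq h(0) \leq 0.6$ and $h(0.5) \leq 0.1$.  Thus
  $h'(0) \leq -0.6$, and $w_p=\psi'(h(0))h'(0) \geq 1.2$.
\end{proof}

The Lov\'asz local lemma \cite[Cor.~5.1.2]{AS} says the following.  Suppose that
each of finitely many events has probability at most $q$ and is mutually
independent of all but at most $d$ of the others.  If $eq(d+1) \leq 1$, then with
positive probability none of them occurs.  It gives us a general position
statement which does not depend on the size of $M$.
\begin{lem} \label{lem:gp}
  Given a finite family of tests in which each $\xi_p$ is involved at most $m$
  times, $m \geq 1$, there is a $\xi$ at which all of them have norm at least
  $(2eAm)^{-1/N}$.
\end{lem}
\begin{proof}
  Each test fails with probability at most $1/(2eAm)$, by Lemma \ref{lem:small},
  and shares a variable with at most $2Am$ tests, itself included.
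\end{proof}

\section{Thick smooth embeddings} \label{S:emb}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
  We follow the three steps listed in the summary, and then check thickness.
  The letter $v$ always denotes a unit tangent vector.

  \medskip\noindent\emph{Step 1: an immersion.}
  Take an $\eta$-net in $M$, and an $\eta$-net in the unit tangent sphere at each
  of its points.  Use $Du_\xi(v)$, for the vectors $v$ so chosen, as tests.  Each
  variable is involved in $\lesssim \eta^{-n}\eta^{-(n-1)}$ of them, so Lemma
  \ref{lem:gp} makes them all at least $c\eta^{(2n-1)/N}$ in norm, for a constant
  $c$.  Any unit vector can be carried to a chosen one by parallel transport
  over a distance $\leq \eta$, followed by a change of size $\leq \eta$.  By
  \eqref{C2}, therefore,
  $$\lvert Du_\xi(v) \rvert \geq c\eta^{(2n-1)/N}-2A\eta \quad\text{for all }v.$$
  Since $2n-1<N$, a small constant $\eta$ makes the right side positive.  A
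  constant multiple $f_0$ of $u_\xi$ then has $\lvert Df_0(v) \rvert \geq 5A$ and
  $C^2$ norm $\lesssim 1$.

  \medskip\noindent\emph{Step 2: spreading out.}
  Let $f_1=f_0+u_\xi$, with a new random $\xi$.  There is a constant $B \geq 4A$
  such that, whatever $\xi$ is,
  $$\lvert Df_1(v) \rvert \geq 4A \qquad\text{and}\qquad
  \lvert f_1 \rvert,\ \lvert Df_1 \rvert,\ \lvert\nabla^2f_1\rvert \leq B.$$
  Cover $M$ by the $\lesssim V$ balls of radius $1/B$ centered at the points of a
  $1/B$-net, and call these \emph{patches}.  By \eqref{taylor},
  $\lvert f_1(x)-f_1(y) \rvert \geq d(x,y)$ when $x$ and $y$ lie in a common
  patch.

  Put $L=BV^{1/(N-n)}$ and tile $\RR^N$ by cubes of side $1/L$.  Only
  $\lesssim L^N$ cubes can meet $f_1(M)$.  If the image of a given patch meets a
  given cube, then one of the $\lesssim L^n$ nearby points of a fixed $1/L$-net
  in $M$ lands within $(B+\sqrt N)/L$ of the center of the cube.  By Lemma
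  \ref{lem:small}, this has probability $\lesssim L^{n-N} \leq 1/V$.

  Call a family of patches \emph{scattered} if their centers are at mutual
  distances greater than $4$.  The restrictions of $f_1$ to such patches involve
  disjoint sets of variables, and so are independent.  Hence the probability that
  some cube meets the images of $s$ scattered patches is at most
  $$CL^N \cdot \frac{(CV)^s}{s!} \cdot \Bigl(\frac CV\Bigr)^s
  =CL^N\frac{C^{2s}}{s!},$$
  which is less than $1$ for some $s \lesssim \log V$.  Fix a $\xi$ for which
  there is no such cube.  From any family of patches one can greedily select a
  scattered subfamily containing a constant fraction of them.  So every cube
  meets the images of $\lesssim \log V$ patches, and in each patch its preimage
  has diameter at most $\sqrt N/L$.

  Now let $M'$ be $M$ with distances multiplied by $L$, which again has bounded
  geometry, and let $f=Lf_1:M' \to \RR^N$.  In the new metric,
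  $$\lvert f \rvert \leq BL, \qquad 4A \leq \lvert Df(v) \rvert \leq B, \qquad
  \lvert\nabla^2f\rvert \leq B/L \leq A,$$
  and we have arranged the following:
  \begin{enumerate}[leftmargin=*]
  \item[($*$)] The preimage under $f$ of any ball of radius $3A$ is covered by
    $\lesssim \log V$ sets of diameter at most $\sqrt N$.
  \end{enumerate}

  \medskip\noindent\emph{Step 3: separating the sheets.}
  Let $g=f+u_\xi$, where $u_\xi$ is now built from a $0.1$-net in $M'$.  For all
  $\xi$,
  \begin{equation} \label{gbounds}
    \lvert g \rvert \lesssim L, \qquad 3A \leq \lvert Dg(v) \rvert \leq 2B, \qquad
    \lvert\nabla^2g\rvert \leq 2A.
  \end{equation}
  Put $\eta=\theta(\log V)^{-1/(N-2n)}$, for a constant $\theta \leq 1/(5B)$ to
  be chosen, and let $X$ be an $\eta$-net in $M'$.  As tests, use $g(x)-g(y)$ for
  those $x,y \in X$ with $d(x,y) \geq 1$ and $\lvert f(x)-f(y) \rvert \leq 3A$.
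  If such a test involves $\xi_p$, then one of its two points is within $1$ of
  $p$.  There are $\lesssim \eta^{-n}$ choices for that point and then, by ($*$),
  $\lesssim \eta^{-n}\log V$ choices for the other.  So Lemma \ref{lem:gp}
  applies with
  $$m \sim \eta^{-2n}\log V=\theta^{N-2n}\eta^{-N}.$$
  Since $N>2n$, for a small enough constant $\theta$ it gives a $\xi$ at which
  every test has norm at least $5B\eta$.  The other pairs in $X$ with
  $d(x,y) \geq 1$ automatically satisfy
  $\lvert g(x)-g(y) \rvert \geq 3A-2A \geq 5B\eta$.  As $g$ is $2B$-Lipschitz, we
  conclude that for all $x,y \in M'$,
  \begin{equation} \label{far}
    d(x,y) \geq 2 \quad\Longrightarrow\quad
    \lvert g(x)-g(y) \rvert \geq 5B\eta-4B\eta \geq \eta.
  \end{equation}

  \medskip\noindent\emph{Step 4: thickness.}
  We claim that $g$ is an $\eta/3$-thick embedding.  By \eqref{gbounds} it is an
  immersion with principal curvatures at most $2A/(3A)^2<1$, so its normal
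  exponential map is an immersion on vectors of length $\leq \eta/3$.  To see
  that it is injective there, suppose that $g(x)+a=g(y)+b$, where $x \neq y$ and
  $a,b$ are normal vectors of length $\leq \eta/3$ at $x,y$.  Then
  $w=g(y)-g(x)=a-b$ is shorter than $\eta$, so $d=d(x,y)<2$ by \eqref{far}.  By
  \eqref{taylor} and \eqref{gbounds}, $w$ lies within $Ad^2$ of the tangent
  planes at both $x$ and $y$, and $\lvert w \rvert \geq 3Ad-Ad^2 \geq Ad$.  Thus
  $$A^2d^2 \leq \lvert w \rvert^2=\langle w,a \rangle-\langle w,b \rangle
  \leq \tfrac23\eta Ad^2,$$
  which is impossible since $\eta<1 \leq A$.

  The map $3g/\eta$ is therefore a $1$-thick embedding.  It lands in a ball of
  radius $\lesssim L/\eta$ and stretches the original metric of $M$ by
  $\sim L/\eta$.  Since $L/\eta \sim V^{1/(N-n)}(\log V)^{1/(N-2n)}$, this proves
  the theorem.
\end{proof}

\section{From embeddings to fillings} \label{S:fill}

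This section is independent of the previous two, and a reader willing to quote
Theorem \ref{thm:fill}, as \cite{MW} does, can omit it.

Let $k=N-n$, and let $G$ be the Grassmannian of (oriented) $k$-planes in
$\RR^{N+1}$, smoothly embedded in some Euclidean space.  We realize the
tautological disk bundle as
$$E=\{(1,\Pi,v) : \Pi \in G,\ v \in \Pi,\ \lvert v \rvert \leq 1\} \subset \RR^q,$$
and the Thom space $T \subset \RR^q$ as the union of $E$ with the straight cone
from $0$ over $\partial E$.  Triangulating $E$ shows that $T$ is bilipschitz to a
finite polyhedron, so it is a Lipschitz retract of an open set
$U \subset \RR^q$.  We use two standard properties of $T$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item It is $(k-1)$-connected, and $N \leq 2k-2$.  So by Serre's theorem
  \cite[18.1 and 18.3]{MS}, for $2 \leq j \leq N$ the group $\pi_j(T)$ is
  finitely generated and the Hurewicz map
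  $\pi_j(T) \otimes \RR \to H_j(T;\RR)$ is an isomorphism.  By de Rham's theorem
  there is then a closed $j$-form $\omega_j$ on $U$, with values in
  $\pi_j(T) \otimes \RR$, whose integral over any Lipschitz $j$-sphere in $T$ is
  the real homotopy class of that sphere.
\item A nullhomotopic $\lambda$-Lipschitz map $\partial[0,1]^{j+1} \to T$ has an
  extension to the cube whose Lipschitz constant is bounded in terms of
  $\lambda$, $j$ and $T$.  Indeed, by Arzel\`a--Ascoli it is uniformly close to
  one of finitely many such maps.  Join it to that map by retracting the linear
  homotopy, and then use a fixed Lipschitz extension.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
  After a dilation, and increasing $R$ by a bounded factor, we may assume that
  $R$ is an integer, that the manifold $M$ is $3$-thick, and that its
  $3$-neighborhood lies in $Q=[0,R]^N$.  For $x$ within $2$ of $M$, let $\pr(x)$
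  be the nearest point of $M$, let $\Pi(x) \subset \RR^N$ be the (oriented)
  normal plane there, and let $v(x)=x-\pr(x)$.  The Thom map $f:\RR^N \to T$ is
  $$f=(1,\Pi,v)\ \text{ where }\lvert v \rvert \leq 1, \qquad
  f=(2-\lvert v \rvert)(1,\Pi,v/\lvert v \rvert)\ \text{ where }
  1 \leq \lvert v \rvert \leq 2,$$
  and $f=0$ elsewhere.  Its Lipschitz constant is $\lesssim 1$, because the
  principal curvatures of $M$ are at most $1/3$.  Since $N \geq 2n+2$, any
  filling of $M$ embeds in $\RR^N \times [0,\infty)$ extending the given
  embedding, and its Thom map shows that $[f]=0$ in $\pi_N(T)$.

  Let $Y=Q \times [0,R]$, divided into unit cubes.  Define $F:\partial Y \to T$
  to be $f$ on the bottom face $Q \times \{0\}$ and $0$ on the others.
  \begin{lem}
    $F$ extends to a map $Y \to T$ with Lipschitz constant $\lesssim 1$.
  \end{lem}
  \begin{proof}
    We extend over skeleta.  Send the interior vertices to $0$; since $T$ is
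    simply connected, (ii) takes care of the $2$-skeleton.  Suppose that $F$ has
    been extended to the $j$-cells, $2 \leq j \leq N$, with Lipschitz constant
    $\lesssim 1$ on each.  Let $\Gamma=\pi_j(T)$ and let
    $o \in C^{j+1}(Y,\partial Y;\Gamma)$ be the obstruction cocycle.  The
    cohomology of $(Y,\partial Y)$ vanishes below degree $N+1$, and for $j=N$ the
    class of $o$ is $\pm[f]=0$.  So $o=\delta\beta$ for some
    $\beta \in C^j(Y,\partial Y;\Gamma)$.  We show that $\beta$ can be chosen
    bounded.  A subscript $\RR$ denotes the image in $\Gamma \otimes \RR$, and
    \emph{bounded} means that this image has sup norm $\lesssim 1$.

    The cochain $\gamma(\sigma)=\int_\sigma F^*\omega_j$ is bounded, and
    $\delta\gamma=o_\RR$ by (i).  On $\partial Y$ it is supported on the bottom
    face, where it is a cocycle $\gamma_0$ of $(Q,\partial Q)$.  This cocycle has
    a primitive $a$, vanishing on $\partial Q$, of sup norm $\lesssim R$.  To see
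    this, consider the cochains of $([0,R],\{0,R\})$.  The chain map which kills
    $0$-cochains and replaces a $1$-cochain $c$ by its mean $\bar c$ has norm
    $1$.  It is homotopic to the identity via $(hc)(t)=\sum_{i<t}(c_i-\bar c)$,
    and $h$ has norm at most $2R$.  Applying this in each coordinate in turn
    takes $\gamma_0$ to $0$ if $j<N$, and to its mean if $j=N$; that mean is $0$
    because $[f]=0$.

    Extend $a$ to a cochain $\tilde a$ on $Y$ by
    $\tilde a(\sigma \times \{t\})=(1-t/R)a(\sigma)$, and by $0$ on vertical
    cells.  Then $\delta\tilde a$ is bounded and agrees with $\gamma$ on
    $\partial Y$.  So $b=\gamma-\delta\tilde a$ is a bounded relative cochain with
    $\delta b=o_\RR$.  The relative cocycle $\beta_\RR-b$ has degree at most $N$,
    and hence equals $\delta\alpha$ for a relative cochain $\alpha$.  Round
    $\alpha$ to a $\Gamma$-valued relative cochain $\alpha'$ at bounded distance
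    from it.  Then $\beta'=\beta-\delta\alpha'$ satisfies $\delta\beta'=o$, and
    $\beta'_\RR=b+\delta(\alpha-\alpha'_\RR)$ is bounded.

    Since $\Gamma$ is finitely generated, the values of $\beta'$ lie in a finite
    set depending only on $n$ and $N$.  Modify $F$ inside each interior $j$-cell
    $\sigma$ by inserting a fixed Lipschitz representative of $-\beta'(\sigma)$,
    attached along a path of bounded length.  This keeps the Lipschitz constants
    $\lesssim 1$ and kills the obstruction cocycle, so (ii) extends $F$ to the
    $(j+1)$-cells.
  \end{proof}

  It remains to extract a manifold from $F$.  Extend $F$ to $\RR^{N+1}$ by
  $F(x,t)=f(x)$ for $t \leq 0$, and by $0$ at the remaining points.  Let
  $G_0 \subset E$ be the zero section, and let $Z$ be the union of the open
  disks of a small constant radius which are normal to $E$ in $\RR^q$ at points
  of $G_0$.  Then $Z$ is a submanifold of codimension $k$ whose closure meets $T$
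  exactly in $G_0$.  Its normal space at $(1,\Pi,0)$ is
  $0 \times 0 \times \Pi$; in particular, it is cooriented in the oriented case.

  Let $\epsi$ be a small constant with $1/\epsi \in \ZZ$.  Define a step function
  $F_0$ which, on each cube of the grid $\epsi^2\ZZ^{N+1}$, is the value of $F$
  at the lowest corner rounded to $\epsi^2\ZZ^q$.  Let $\tilde F=F_0*\kappa$,
  where $\kappa$ is a standard mollifier of radius $\epsi$.  Since
  $\lvert F_0-F \rvert \lesssim \epsi^2$,
  \begin{equation} \label{moll}
    \lvert\tilde F-F\rvert \lesssim \epsi \qquad\text{and}\qquad
    \lvert D\tilde F-(DF)*\kappa \rvert \lesssim \epsi,
  \end{equation}
  with implicit constants independent of $\epsi$.

  The restrictions of $\tilde F$ to the cubes $y+(-2,2)^{N+1}$,
  $y \in \ZZ^{N+1}$, belong up to translation to a finite list of smooth maps
  which depends only on $n$, $N$ and $\epsi$.  By Sard's theorem there is a
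  $z \in \RR^q$ with $\lvert z \rvert \leq \epsi$, depending only on this list,
  such that all of them are transverse to $Z+z$.  For small $\epsi$, the map
  $\tilde F-z$ misses $\overline Z \setminus Z$, so
  $$\hat W=(\tilde F-z)^{-1}(Z)$$
  is a properly embedded (oriented) $(n+1)$-manifold.  It lies in
  $Q \times (-\infty,R]$ and is a product where $t \leq -1$.  As it is assembled
  from finitely many local models, its curvature and its volume in each unit cube
  are $\lesssim 1$, and its injectivity radius is $\gtrsim 1$.  So after dilation
  by a constant, $W=\hat W \cap \{t \geq -2\}$ has bounded geometry and volume
  $\lesssim R^{N+1}$.

  Finally we identify $\partial W$.  For $s \in [0,1]$ let
  $f_s=(1-s)f+s(\tilde F(\cdot,-2)-z)$, so that $f_0^{-1}(Z)=M$ and
  $f_1^{-1}(Z)=\partial W$.  These maps are $O(\epsi)$-close to $f$, so they too
  miss $\overline Z \setminus Z$.  Suppose that $f_s(x) \in Z$.  Then
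  $\lvert v(x) \rvert$, and the distance from $f_s(x)$ to $(1,\Pi(x),0)$, tend to
  $0$ with $\epsi$, uniformly in $M$, $x$ and $s$.  For $y$ within $\epsi$ of $x$
  we have $Df_y(w)=(0,0,w)$ for all $w \in \Pi(y)$, and $\Pi(y)$ is
  $O(\epsi)$-close to $\Pi(x)$.  By \eqref{moll}, it follows that
  $$D(f_s)_x(w)=(0,0,w)+O(\epsi) \quad\text{for unit vectors }w \in \Pi(x).$$
  Thus for a small enough constant $\epsi$, every $f_s$ is transverse to $Z$.
  The compact manifold $\{(x,s) : f_s(x) \in Z\}$ therefore fibers over $[0,1]$,
  and $\partial W$ is diffeomorphic to $M$.  In the oriented case the
  diffeomorphism respects the orientations induced from $Z$, so $W$, suitably
  oriented, is an oriented filling.
\end{proof}

\end{document}
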